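\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dod}{\overset{{\rm d}}{\to}}
\newcommand{\cW}{{\cal W}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Online Selection of Several Increasing Subsequences and Dyson's Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the online counterpart of Greene's invariants: the maximal expected total length of $k$ disjoint increasing subsequences that can be selected from a marked Poisson process over horizon $t$. We show that it equals $k\sqrt{2t}-\frac{k^2}{12}\log(t/k^2)+O(k^2)$, uniformly in $1\le k\le\sqrt t$. For fixed $k$, the running maxima of the optimal strategy converge to the eigenvalues of a Hermitian Brownian bridge, while the total length is asymptotically normal. Thus random matrices govern the online problem as well as the offline one.
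\end{abstract}

\paragraph{1. Introduction}
Independent marks from a continuous distribution arrive at the epochs of a unit-rate Poisson process, and each must be kept or discarded on the spot. The marks that are kept have to split into $k$ increasing subsequences; equivalently, no $k+1$ of them may form a decreasing subsequence. How large can the expected number $v_k(t)$ of marks kept by time $t$ be made, and what does the best strategy do?

The case $k=1$ has a long history. Samuels and Steele \cite{SS} found that $v_1(t)\sim\sqrt{2t}$. Bruss and Delbaen \cite{BD1,BD2} bounded the remainder by a logarithm and proved a central limit theorem. Gnedin and Seksenbayev \cite{GS1} obtained an expansion beginning with
\begin{equation}\label{known}
v_1(t)=\sqrt{2t}-\frac1{12}\log t+c^*+O(t^{-1/2}),
\end{equation}
and showed in \cite{GS2} that the running maximum fluctuates like a Brownian bridge. There are results for fixed sample size \cite{ANS,Se}, multidimensional marks \cite{BG}, unimodal subsequences \cite{AS} and prescribed patterns \cite{ADT}. We are not aware of earlier work on $v_k$ for $k\geq2$.

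In the offline problem it is the passage from one subsequence to $k$ that brings out the structure. By Greene's theorem \cite{Gr}, the largest union of $k$ increasing subsequences is counted by the first $k$ rows of the Robinson--Schensted diagram. The limit shape of this diagram gives Ulam's constant \cite{LS,VK}, and its first rows fluctuate like the top eigenvalues of the Gaussian unitary ensemble (GUE) \cite{BDJ,BOO}. The online problem has been contrasted with this as a Gaussian one \cite{ANS}.

We prove that
\begin{equation}\label{main}
v_k(t)=k\sqrt{2t}-\frac{k^2}{12}\log\frac{t}{k^2}+O(k^2),\qquad 1\le k\le \sqrt t,
\end{equation}
with an absolute constant in the remainder. The range is essentially complete, since about $2\sqrt t$ subsequences accommodate the whole sample. We also show that for fixed $k$ the optimal running maxima, centred and scaled, converge to the eigenvalues of a Hermitian Brownian bridge. In particular, at a fixed intermediate time they have the GUE law. The reason is that all $k$ subsequences have to follow the same diagonal, while no two can use the same mark. The cheapest way to keep them apart turns out to be Dyson's repulsion.

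For the upper bound in (\ref{main}) we compare the optimality equation with a test function, as is done for one subsequence in \cite{BG,GS1}. The lower bound is attained by a strategy that constructs a Dyson process from its own past errors and follows it with a delay. The limit theorem rests on these bounds and on concavity of the value function. The passage from quadratic control costs to a heat equation is Fleming's logarithmic transformation \cite{Fl}. Dyson's motion \cite{Dy} has appeared before in continuous control problems with a prescribed inverse-square cost \cite{CCP}; here no such cost is imposed.

Notation. We write $C$ for a constant with changing value. It is absolute, as are the constants in $O(\cdot)$, except that in Section 7 and in the first part of Section 8 both may depend on $k$. Let $e_i$ be the coordinate vectors and $\cW=\{x\in\mathbb R^k: x_1>\dots>x_k\}$. For $x\in\cW$ put
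$$\Delta=\prod_{i<j}(x_i-x_j),\quad h_i=\sum_{j\ne i}\frac1{x_i-x_j},\quad q_i=\sum_{j\ne i}\frac1{(x_i-x_j)^2},\quad Q=\sum_iq_i .$$

\paragraph{2. Planar Poisson setup and the leading asymptotics}
Take the marks uniform, and rescale the axes so that the observations are the atoms of a unit-rate Poisson measure in
$$[0,T]\times[0,T/2],\qquad T=\sqrt{2t}.$$
We write $s$ for the elapsed and $\tau=T-s$ for the remaining time. The {\it room} of an atom is its distance from the top side. The room of a chain (increasing subsequence) is that of its last atom, or $T/2$ if the chain is empty. List the rooms of the chains as $r_1\ge\dots\ge r_k$, and set $r_{k+1}=0$, $g_i=r_i-r_{i+1}$.

An atom with room in $(r_{i+1},r_i)$ may be attached to any of the chains $1,\dots,i$. Attaching it to chain $i$ leaves the coordinatewise largest ordered vector of rooms, and this domination persists. Hence the best-fit rule accommodates every sequence that splits into $k$ chains. Under this rule a selection is a jump $r\to r-ue_i$ with $0<u<g_i$.

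It will be enough to consider strategies with {\it acceptance windows} $a_i\le g_i$, which make the jump if and only if $u<a_i$. Let $L$ be the number of selections. Write each unit of reward as $(1-u)+u$, and note that $\int_0^a(1-u)\dd u=\frac12-\frac12(1-a)^2$. This gives
\begin{equation}\label{acc}
L=kT+M-\frac12\int_0^T\sum_i(1-a_i)^2\dd s-\sum_i r_i(T),
\end{equation}
where $M$ is the compensated sum of the variables $1-u$, so $\me M=0$. Thus $v_k(t)\le k\sqrt{2t}$. The shortfall consists of a quadratic cost for using windows other than $1$, and of the unused room.

\paragraph{3. The optimality equation}
Let $V(\tau,r)$ be the maximal expected number of selections from state $r$ with time $\tau$ to go. It is nondecreasing in $r$, since a selector with more room can imitate one with less. Dynamic programming gives
\begin{equation}\label{DP}
\partial_\tau V=\sum_i\int_0^{g_i}\bigl(1+V(\tau,r-ue_i)-V(\tau,r)\bigr)_+\dd u,\qquad V(0,\cdot)=0 .
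\end{equation}
On each compact set $\{X\geq r_1\ge\dots\ge r_k\ge0\}$ this is an ordinary differential equation in the space of continuous functions, with Lipschitz right-hand side. The optimal strategy accepts where the integrand is positive, which by monotonicity is a window. Randomisation gives no advantage.

The first lemma is known for $k=1$ \cite{BD1}.

\begin{lemma}\label{conc}
The function $V(\tau,\cdot)$ is concave.
\end{lemma}
\begin{proof}
Consider the Euler scheme for (\ref{DP}) with step $\iota\le1/(kX)$. Its iterates are value functions of a selection problem in discrete time, so they are nondecreasing. One step takes such a function $F$ to
$$\max_{0\le a_i\le g_i}\Bigl\{\iota\sum_ia_i+(1-\iota kX)F(r)+\iota\sum_i\int_0^XF\bigl(r-(a_i-w)_+e_i\bigr)\dd w\Bigr\}.$$
If $F$ is also concave, the expression in braces is jointly concave in $(r,a)$, because $(a_i-w)_+$ is convex. The constraints are linear, so the maximum is concave in $r$. Now let $\iota\to0$.
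\end{proof}

\begin{lemma}\label{comp}
Let $\widehat U(\tau,r)$ be continuous, with $\widehat U(0,\cdot)\ge0$. Suppose that for $0<\tau\le T$ its left derivative satisfies
$$\partial_\tau\widehat U>\sum_i\int_0^{g_i}1\wedge\bigl(1+\widehat U(\tau,r-ue_i)-\widehat U(\tau,r)\bigr)_+\dd u .$$
Then $V\le\widehat U$ for $\tau\le T$.
\end{lemma}
\begin{proof}
Otherwise $V-\widehat U$ has a positive maximum over $\{\tau\leq T,\ r_1\le X\}$ for some $X$, at a point with $\tau>0$. There $\partial_\tau V\ge\partial_\tau\widehat U$. Each increment $V(\tau,r-ue_i)-V(\tau,r)$ is nonpositive and at most the corresponding increment of $\widehat U$. This contradicts (\ref{DP}).
\end{proof}

We centre the state and the value by setting
$$y_i=r_i-\tau/2,\qquad W(\tau,y)=V(\tau,r)-\sum_i(\tau/2+r_i),$$
so that $v_k(t)=kT+W(T,0)$. A formal expansion of (\ref{DP}) for large gaps gives $\partial_\tau W\approx\frac16\nabla^2W+\frac12|\nabla W|^2$, which is the heat equation $\partial_\tau Z=\frac16\nabla^2Z$ for $Z=e^{3W}$. The solution that vanishes on the walls of $\cW$ and concentrates at the origin as $\tau\to0$ is
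\begin{equation}\label{Z0}
Z_0(\tau,y)=\tau^{-k^2/2}\,\Delta(y)\,e^{-3|y|^2/(2\tau)} .
\end{equation}
This heuristic only guides the choice of a test function and of a strategy.

\paragraph{4. Asymptotics I}
To avoid the singularities of $\log\Delta$ we evaluate it at the stretched vector $\zeta_i=y_i+R(k-i)$, whose gaps are $g_i+R$. In this section $h_i,q_i,Q$ refer to $\zeta$, and
$$\Phi(\zeta)=\frac13\sum_{i<j}\log\frac{\zeta_i-\zeta_j}{k}.$$
For $R\ge1$ we have $\zeta_i-\zeta_j\ge j-i$, hence $\Phi\ge-k^2$.

\begin{lemma}\label{hilb}
We have $\sum h_i=0$, $\sum h_i^2=Q$, $q_i\le4/R^2$ and
$$\sum_i\bigl(|h_i|^3+|h_i|q_i+q_i^{3/2}\bigr)\le CQ/R .$$
\end{lemma}
\begin{proof}
The first and third claims are immediate. Partial fractions give
$$h_i^2=3q_i+2\sum_{j\ne i}\frac{h_j}{\zeta_i-\zeta_j},$$
and summing over $i$ yields $\sum h_i^2=Q$ (at any point of $\cW$). The Montgomery--Vaughan inequality \cite{MV} states that for $R$-separated points the matrix $(1/(\zeta_i-\zeta_j))_{i\ne j}$ has operator norm at most $\pi/R$. Therefore $(\sum h_i^4)^{1/2}\le C\sqrt Q/R$, and $\sum|h_i|^3\le CQ/R$ by Cauchy--Schwarz. Finally, $q_i^{3/2}\le2q_i/R$ and $|h_i|q_i\le|h_i|^3+q_i^{3/2}$.
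\end{proof}

Next we expand the right-hand side of the optimality equation, with errors that are uniform in $k$. Let $R\ge24$, $n\ge1$ and $\frac12\le\beta\le1$. Let $F$ be a function with $|F'|\le1/R$, such that $F'$ has Lipschitz constant $1/n$. Put
\begin{gather*}
\delta_i(u)=\beta\bigl(\Phi(\zeta-ue_i)-\Phi(\zeta)\bigr)-F(\zeta_i-u)+F(\zeta_i),\qquad p_i=\beta h_i/3-F'(\zeta_i),\\
\kappa_i(F)=\int_0^1\bigl(F(\zeta_i-u)-F(\zeta_i)+uF'(\zeta_i)\bigr)\dd u .
\end{gather*}
Call $i$ {\it regular} if $|h_i|\le1/4$, and define
$$J_i=\begin{cases}\int_0^2(1-u+\delta_i(u))_+\dd u,& i \text{ regular},\\ \max\{u\in[0,g_i]:1-u+\delta_i(u)\ge0\},&\text{otherwise}.\end{cases}$$

\begin{lemma}\label{expand}
We have $J_i\ge\int_0^{g_i}1\wedge(1-u+\delta_i(u))_+\dd u$ and
$$\sum_i\Bigl(J_i-\frac12+\frac{p_i}2\Bigr)\le\sum_i\Bigl(\frac{p_i^2}2-\kappa_i(F)\Bigr)-\frac{\beta Q}{18}+C\Bigl(\frac QR+\sum_i|F'(\zeta_i)|^3+\frac{k}{n^{3/2}}\Bigr).$$
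\end{lemma}
\begin{proof}
The function $G_i(u)=\sum_{j\ne i}(\zeta_j-\zeta_i+u)^{-1}$ is nonincreasing on $[0,g_i+R)$. We have $G_i(0)=-h_i$ and $\delta_i'(u)=\beta G_i(u)/3+F'(\zeta_i-u)$. Hence
\begin{equation}\label{slope}
\delta_i'\le1/8\quad\text{for regular } i,
\end{equation}
so in this case $1-u+\delta_i(u)<0$ for $u\geq2$. The first claim follows.

Let $i$ be regular, so that $|p_i|\le1/8$. On $[0,2]$ write $\delta_i(u)=-p_iu+\omega(u)$. Then $\|\omega\|_\infty\le C(q_i+1/n)$ and
$$\int_0^1\omega\dd u=-\beta q_i/18-\kappa_i(F)+O(q_i/R).$$
Consequently
$$J_i=\frac1{2(1+p_i)}+\int_0^1\omega\dd u+O\bigl(|p_i|\,\|\omega\|_\infty+\|\omega\|_\infty^2\bigr).$$
Expand the fraction to second order. By Lemma \ref{hilb} and $|p_i|/n\le|p_i|^3+n^{-3/2}$, the regular indices contribute as claimed.

For an irregular index, each of $1,|p_i|,q_i,|\kappa_i(F)|$ is at most $C|h_i|^3$. It remains to prove that the irregular $J_i$ exceeding $8$ sum to at most $CQ/R$.

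Let $J=J_i>8$. Since $\delta_i(J)\ge J-1$, the average of $G_i$ over $[0,J]$ is at least $5/2$. We have $\zeta_j-\zeta_i\ge R(i-j)$ for $j<i$, and $\zeta_i-\zeta_j\ge J+R(j-i)$ for $j>i$. Comparing sums with integrals,
$$G_i(u)-G_i(J/2)\le R^{-1}\bigl(\log(J/2u)+\log2\bigr),\qquad 0<u<J/2 .$$
So the average is at most $G_i(J/2)+1/R$, whence $G_i(J/2)>1$.

We now use an argument of Boole \cite{Bo}. The equation $\sum_j(\zeta_j-x)^{-1}=1$ has one root $x=\zeta_i-\ell_i$ in each interval $(\zeta_{i+1},\zeta_i)$, where $\zeta_{k+1}=-\infty$. These are the zeros of $P+P'$ for $P(x)=\prod(\zeta_j-x)$, therefore $\sum\ell_i=k$. The root is determined by $1/\ell_i+G_i(\ell_i)=1$, so $J_i<2\ell_i$ for the indices in question. For regular $i$ we get $\ell_i\le4/3$, and then
$$\ell_i=1-h_i-q_i+h_i^2+O(|h_i|^3+|h_i|q_i+q_i/R).$$
Since $\sum_i(1-h_i-q_i+h_i^2)=k$ as well, Lemma \ref{hilb} gives
$$\sum_{i\ {\rm irregular}}\ell_i=\sum_{i\ {\rm irregular}}(1-h_i-q_i+h_i^2)+O(Q/R)\le CQ/R .\qedhere$$
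\end{proof}

We turn to the test function. Taking $\beta$ slightly below $1$ creates a surplus proportional to $Q$, which absorbs the error $Q/R$. The parameters have to vary with time for the total error to be $O(k^2)$.

Fix a large constant $A$, and then a large constant $n_0$. For $\sigma\ge kn_0$ let
$$\varepsilon(\sigma)=(k/\sigma)^{2/7},\qquad f(\sigma,x)=\max\{\theta x-\sigma\theta^2/2:\ |\theta|\le\varepsilon(\sigma)/A\}.$$
The derivative $f_x$ is $x/\sigma$ truncated at $\pm\varepsilon(\sigma)/A$, and
\begin{equation}\label{huber}
-f_\sigma=\frac{f_x^2}2+\frac{2}{7\sigma}\Bigl(f-\frac{\sigma f_x^2}2\Bigr),\qquad f\ge\frac{\sigma f_x^2}2 .
\end{equation}
For $0\le\tau\le T$ set
\begin{gather*}
\bar\tau=kn_0+\tau,\quad \sigma=kn_0+\tau\wedge(T-\tau),\quad n=\sigma/k,\quad \varepsilon=n^{-2/7},\\
\beta=1-\varepsilon,\quad R=A/\varepsilon,\quad \chi=\bigl(\varepsilon-\varepsilon(kn_0+T/2)\bigr)1(\tau>T/2).
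\end{gather*}
Define
\begin{equation}\label{U}
U(\tau,y)=\beta\Phi(\zeta)-\sum_iF(\zeta_i)+m(\tau),\qquad F=\beta f(\bar\tau,\cdot)-\chi f(\sigma,\cdot),
\end{equation}
where $m$ will be chosen shortly. Lemma \ref{expand} applies to this $F$. Write $\varphi_i=f_x(\bar\tau,\zeta_i)$ and $\psi_i=f_x(\sigma,\zeta_i)$. They have the same sign, and $|\chi\psi_i|\le\varepsilon^2$.

In the following calculation $C$ does not depend on $A$ or $n_0$, while the constants in $O(k\varepsilon^4)$ may. Note that $n^{-3/2}$, $\varepsilon n^{-1}\log n$ and $R^2/(n^2\varepsilon)$ are all $O(\varepsilon^4)$.

First we bound the right-hand side in Lemma \ref{expand}. We have $\sum h_i\psi_i=\sum_{i<j}(\psi_i-\psi_j)/(\zeta_i-\zeta_j)\le k^2/\sigma$ and $\kappa_i(f(\sigma,\cdot))\le1/\sigma$. So the terms containing $\chi$ contribute at most $O(k\varepsilon^4)$.

Let $\eta=\varepsilon(\bar\tau)/A$, and let $k'$ count the indices with $|\zeta_i|\le\bar\tau\eta-1$. Near these points $f(\bar\tau,x)=x^2/(2\bar\tau)$, and $f$ is convex everywhere. Hence
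$$\frac13\sum_ih_i\varphi_i+\sum_i\kappa_i(f(\bar\tau,\cdot))\ge\frac{k'^2}{6\bar\tau}\ge\frac{k^2}{6\bar\tau}-\frac{k(k-k')}{3\bar\tau},$$
and both sums on the left are nonnegative. The other indices have $|\varphi_i|\ge\eta/2$. So the subtracted term is at most $2A^2(k/\bar\tau)^{3/7}\sum\varphi_i^2\le(\varepsilon/A)\sum\varphi_i^2$, provided $n_0$ is large. Expanding $p_i^2$ we obtain
\begin{multline}\label{ham}
\sum_i\Bigl(J_i-\frac12+\frac{p_i}2\Bigr)\le-\frac{\beta\varepsilon Q}{18}+\frac{\beta^2}2\sum_i\varphi_i^2-\frac{k^2}{6\bar\tau}\\+\frac{C\varepsilon}A\Bigl(Q+\sum_i\varphi_i^2\Bigr)+O(k\varepsilon^4).
\end{multline}

Next we differentiate (\ref{U}) in $\tau$ at fixed $y$. The variation of $R$ contributes $R'\sum(k-i)p_i$, which in absolute value is at most
$$\frac Rn\sum_i|p_i|\le\frac\varepsilon A\sum_ip_i^2+O(k\varepsilon^4).$$
For $\tau\le T/2$ we have $\sigma=\bar\tau$, $\chi=0$ and $\beta'=2\varepsilon/(7\sigma)$. By (\ref{huber}) and $\Phi\ge-k^2$, the other terms of $\partial_\tau(U-m)$ sum to at least
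\begin{equation}\label{time}
\frac12\Bigl(\beta-\frac{2\varepsilon}7\Bigr)\sum_i\varphi_i^2-O(k\varepsilon^4).
\end{equation}
For $\tau>T/2$ we have $\chi'=-\beta'=2\varepsilon/(7\sigma)$ and $\sigma'=-1$. Dropping nonnegative terms leaves
$$\frac\beta2\sum_i\varphi_i^2-\chi'\Bigl(\Phi-\sum_if(\sigma,\zeta_i)\Bigr).$$
Here
$$\Phi\le\frac k3\sum_i\log\Bigl(1+\frac{|\zeta_i|}k\Bigr)\le\frac{k^2}3\log n+\sum_i\frac{|\zeta_i|}{3n},$$
while the choice $|\theta|=1/n$ gives $f(\sigma,x)\ge|x|/n-k$. So the bracket is at most $Ck^2\log n$, and (\ref{time}) is again a lower bound.

Compare (\ref{ham}) with (\ref{time}), and take
$$m(\tau)=2k^2-\frac{k^2}6\log\frac{\bar\tau}{kn_0}+C_1k\int_0^\tau\varepsilon^4\dd\tau' .$$
For $A$, $n_0$ and $C_1$ large enough, chosen in this order, we arrive at
\begin{equation}\label{super}
\partial_\tau U>\sum_i\Bigl(J_i-\frac12+\frac{p_i}2\Bigr)+\frac{\varepsilon Q}{40}.
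\end{equation}

Let $\widehat U=U+\sum(\tau/2+r_i)$, viewed as a function of $(\tau,r)$. Its increments are $-u+\delta_i(u)$, and (\ref{super}) says that $\partial_\tau\widehat U>\sum J_i+\varepsilon Q/40$. Also $\widehat U(0,\cdot)\ge0$, because $f(\sigma,\zeta_i)\le|\zeta_i|/R$. By Lemma \ref{comp},
\begin{equation}\label{WU}
W\le U .
\end{equation}
The last term of $m$ is $O(k^2)$, since $\int^\infty n^{-8/7}\dd n<\infty$. At $\tau=T$ the parameter $R$ is a constant, so $U(T,0)\le m(T)+Ck^2$. Thus for $T\ge k$
\begin{equation}\label{upper}
W(T,0)\le U(T,0)\le-\frac{k^2}6\log\frac Tk+Ck^2 .
\end{equation}

\paragraph{5. Dyson's Brownian bridge}
Standard Hermitian Brownian motion has entries with $\me|H_{ij}(s)|^2=s$. Its value at time $1$ is a GUE matrix, with eigenvalue density proportional to $\Delta(x)^2e^{-|x|^2/2}$. Take the corresponding bridge of duration $T'$, multiplied by $3^{-1/2}$. Its ordered eigenvalues satisfy
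\begin{equation}\label{SDE}
\mathrm d\lambda=\frac{\mathrm dB}{\sqrt3}+\mu\dd s',\qquad \mu_i=\frac{h_i(\lambda)}3-\frac{\lambda_i}{\tau'},\qquad \tau'=T'-s',
\end{equation}
where $B$ is a $k$-dimensional Brownian motion. From any $x\in\cW$ this equation has a unique strong solution. It stays in $\cW$ before time $T'$, and is distributed as the spectrum of the matrix bridge from ${\rm diag}(x)$ to $0$. See \cite[Section 4.3]{AGZ} for the free motion, from which the bridge is obtained by the usual time change. Note that $\mu=\frac13\nabla\log Z_0(\tau',\lambda)$.

We need a moment of the drift of order higher than two. For a random vector put $\|X\|=(k^{-1}\sum_i\me|X_i|^{5/2})^{2/5}$.

\begin{lemma}\label{gue}
For the GUE spectrum $x$ we have $\me Q=k(k-1)/2$ and $\|x\|+\|h\|\le C\sqrt k$.
\end{lemma}
\begin{proof}
The bound on $\|x\|$ follows from $\me\sum x_i^4=2k^3+k$. Let $S_i=x_i-2h_i$. Integration by parts gives, for $2\le p<3$,
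$$\me|S_i|^p=(p-1)\,\me\bigl[|S_i|^{p-2}(1+2q_i)\bigr].$$
For $p=2$ this yields $\me Q$, since $\sum S_i^2=|x|^2-2k(k-1)+4Q$ and $\me|x|^2=k^2$. For $p=5/2$, H\"older's inequality reduces the claim to $\me\sum_i(q_i/k)^{5/4}\le Ck$.

The correlation functions $\rho_l$ of the spectrum are Gram determinants of the vectors $\Psi(z)\in\mathbb R^k$ formed by the first $k$ Hermite functions \cite[Section 3.2]{AGZ}. Mehler's formula with parameter $k/(k+1)$ gives $|\Psi|^2\le C\sqrt k$. The recurrence for the derivatives of Hermite functions then gives $|\Psi'|^2\le Ck^{3/2}$. Hence
$$\rho_2(z,z')\le C\sqrt k\,\rho_1(z)\bigl(1\wedge k(z-z')^2\bigr),\qquad \rho_3(z,z',z'')\le C\sqrt k\,\rho_2(z,z').$$
With $w_j=\sqrt k\,|x_i-x_j|$ we have $q_i/k=\sum_{j\neq i} w_j^{-2}$, and therefore
$$(q_i/k)^{5/4}\le\sum_{j\ne i}w_j^{-2}\Bigl(w_j^{-1/2}+1+\sum_{l\ne i,j}w_l^{-1/2}\wedge w_l^{-2}\Bigr).$$
The expected sum over $i$ is at most $Ck\int_0^\infty(1\wedge w^2)(w^{-5/2}+w^{-2})\dd w\le Ck$.
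\end{proof}

Take $T'=T+2k$ and $s'=s+k$. For $0\le s\le T$ let $\lambda(s)$ be the spectrum at time $s'$ of the bridge from $0$ to $0$. It is a GUE spectrum multiplied by $\sqrt{s'\tau'/(3T')}$. Put $n(s)=1+(s\wedge(T-s))/k$. The lemma gives
\begin{gather}
\me|\mu(s)|^2=\frac{k(k-1)}{6s'}+\frac{k(k+1)}{6\tau'}-\frac{k^2}{3T'},\label{energy}\\
\|\mu(s)\|+\|\lambda(s)/\tau'\|\le Cn(s)^{-1/2}.\label{mom}
\end{gather}

\paragraph{6. Asymptotics II}
We now construct a strategy which follows $\lambda$ at a cost of $\frac12\int\me|\mu|^2\dd s+O(k^2)$. Divide time into blocks $[s_j,s_{j+1})$ by
$$s_0=0,\qquad s_{j+1}=s_j+L_j,\qquad n_j=n(s_j),\qquad L_j=n_j^{0.53},\qquad R_j=n_j^{0.47},$$
and stop at the last $s_*\le T$ in this sequence; then $T-s_*=O(1)$. Since $|n_{j+1}-n_j|\le L_j/k$, the function $n$ is of the order $n_j$ on block $j$ and its neighbours, and
$$L_j/L_{j+1}=1+O(n_j^{-0.47}),\qquad k|R_{j+1}-R_j|\le CL_jn_j^{-0.53}.$$
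Call a quantity attached to block $j$ {\it negligible} if it is $O(kL_jn_j^{-1.01})$. Negligible quantities sum to $O(k^2)$.

The selector simulates $k$ particles with rooms $\varrho_i\in\mathbb R$. In this section $y_i=\varrho_i-\tau/2$, and $r_i$ is the actual room of chain $i$; neither needs to be ordered. The targets are
$$\xi_{j,i}=\lambda_i(s_j)+R_j(k-i).$$
At time $0$ the selector samples $\lambda(0)$ and displaces the particles from $y=0$ to $y=\xi_0$. At the start of block $j$ the discrepancy is $D_j=\xi_j-y$, and we put $\nu_j=D_j/L_j$, with $\nu_0=0$. Particle $i$ is then treated as follows.
\begin{itemize}
\item[(i)] If $|\nu_{j,i}|\le1/4$, it gets the window $a=\sqrt{1-2\nu_{j,i}}$.
\item[(ii)] Otherwise it is displaced by $D_{j,i}$ and gets the window $a=1$.
\item[(iii)] During the block $\varrho_i$ decreases by jumps of rate $a$, with sizes uniform on $(0,a)$.
\end{itemize}
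The drift of $y_i$ is $(1-a^2)/2$. So the block ends with $y=\xi_j+N_j$, where $N_j$ is centred given the past.

Particle $i$ is {\it active} at a time in block $j$ if
$$R_j\ge4,\qquad |y_i-\xi_{j,i}|\le R_j/4,\qquad 2\le\varrho_i\le r_i .$$
The jumps of an active particle are caused by the observed atoms with rooms in $(\varrho_i-a,\varrho_i)$, and these atoms are added to chain $i$. An inactive particle is driven by its own auxiliary Poisson measure. The intervals of the active particles are disjoint and lie in the rectangle. Hence this is an admissible strategy and, given the past, the particles move independently within a block.

It remains to say where $\lambda$ comes from. The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} couples a sum of $l$ i.i.d.\ variables having an exponential moment with a Gaussian variable of the same mean and variance, so that the difference exceeds $C\log l+x$ with probability at most $Ce^{-x/C}$. Given the past, $-N_{j,i}/a$ is a centred compound Poisson variable with intensity $aL_j$ and standard uniform jumps. Apply the theorem to it and rescale the Gaussian variable. At the end of the block the selector can thus generate independent ${\cal N}(0,L_j/3)$ variables $\Gamma_{j,i}$, independent of the earlier blocks, such that the conditional $L^{5/2}$-norm of $\Gamma_{j,i}-N_{j,i}$ is at most
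$$C\bigl(\log(2+L_j)+\sqrt{L_j}\,|1-a|\bigr).$$
Take $\Gamma_j$ as the increment of $B/\sqrt3$ over the block, fill in independent Brownian bridges, and solve (\ref{SDE}). Then $\lambda$ has the law described in Section 5, and $\lambda(s_{j+1})$ is known at time $s_{j+1}$.

We estimate the cost. By construction
$$\nu_{j+1}=\frac1{L_{j+1}}\int_{s_j}^{s_{j+1}}\mu\dd s+E_j,\qquad E_{j,i}=\frac{\Gamma_{j,i}-N_{j,i}+(R_{j+1}-R_j)(k-i)}{L_{j+1}},$$
so that $\|E_j\|\le Cn_j^{-0.52}+Cn_j^{-0.26}(1\wedge\|\nu_j\|)$. The coefficient of $\|\nu_j\|$ is small once $n_j$ exceeds a constant. With (\ref{mom}), induction gives
\begin{equation}\label{nu}
\|\nu_j\|\le Cn_j^{-1/2},\qquad\|E_j\|\le Cn_j^{-0.52}.
\end{equation}
By Cauchy--Schwarz, $L_{j+1}\me|\nu_{j+1}|^2$ exceeds $\int_{s_j}^{s_{j+1}}\me|\mu|^2\dd s$ by at most a negligible amount.

In case (i) we have $(1-a)^2\le\nu_{j,i}^2+C|\nu_{j,i}|^{5/2}$. In case (ii) we have $1+|D_{j,i}|\le CL_j|\nu_{j,i}|^{5/2}$. By (\ref{nu}) the terms of order $5/2$ are negligible. The initial displacements and the final rooms have expected absolute sum $O(k^2)$. Therefore the calculation behind (\ref{acc}), with the displacements included, shows that the expected number of particle jumps is at least
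\begin{equation}\label{jumps}
kT-\frac12\int_0^T\me|\mu|^2\dd s-Ck^2 .
\end{equation}

From this we subtract the jumps of inactive particles. The jump rates are below $2$, so blocks with $n_j$ bounded by a constant are negligible. In the other blocks there are three causes of inactivity.

First, $y_i$ may leave the $R_j/4$-neighbourhood of its target. The distance is at most $|D_{j,i}|$ plus the modulus of a martingale with sixth moment $O(L_j^3)$. By Doob's inequality the expected number of particles that do so is at most
$$Ck\bigl((L_j\|\nu_j\|/R_j)^{5/2}+(L_j/R_j^2)^3\bigr)\le Ckn_j^{-1.1}.$$
Their jumps are negligible.

Second, a particle within that neighbourhood may have $\varrho_i<2$. For large $n_j$ this forces $\lambda_i(s_j)<-(T-s_j+k)/4$. By (\ref{mom}) the expected number of such particles is at most $Ckn_j^{-5/4}$, so their jumps are negligible too.

Third, we may have $\varrho_i>r_i$. The integer $\lceil4(\varrho_i-r_i)_+\rceil$ increases only at a displacement $D$, and then by at most $4|D|+1$. While it is positive, each jump lowers it with conditional probability at least $1/2$. So the expected number of such jumps is at most $2\,\me\sum(4|D|+1)=O(k^2)$, the sum being over all displacements.

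Inserting (\ref{energy}) in (\ref{jumps}) we conclude that for $T\ge k$
\begin{equation}\label{lower}
W(T,0)\ge-\frac{k^2}6\log\frac Tk-Ck^2 .
\end{equation}
Together with (\ref{upper}), this proves (\ref{main}).

We record a variant for later use. Fix $k$, take $T=2\tau$, and start the scheme at $s_0=\tau$ with both particles and chains in the random state $y=\xi_0$. This is a legitimate state on the event $\cal E$ that its rooms are nonnegative, and $\prob({\cal E}^c)=O(1/\tau)$. All the losses counted above are bounded by nonnegative variables. Integrating (\ref{energy}) over the second half of the horizon gives
\begin{equation}\label{half}
\me[W(\tau,\xi_0);{\cal E}]\ge-\gamma\log\tau-O(k^2),\qquad \gamma=\frac{k(k+1)}{12}.
\end{equation}
As $\tau\to\infty$, the vector $\xi_0/\sqrt\tau$ converges in law to a multiple of the GUE spectrum.

\paragraph{7. The optimal acceptance windows}
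Let $k$ be fixed. For $\theta>0$ and $x\in\cW$ put
$$w_T(\theta,x)=W(T\theta,\sqrt T\,x)+\gamma\log T .$$
We first show that $w_T$ is locally bounded as $T\to\infty$.

Apply (\ref{WU}) with a horizon exceeding $2\tau$, so that $\chi=0$. Since $R=o(\sqrt\tau)$ and $\varepsilon\log\tau\to0$, we get
\begin{equation}\label{dom}
\limsup_{T\to\infty}w_T(\theta,x)\le\tfrac13\log Z_0(\theta,x)+C .
\end{equation}
For large $\tau$ we also have $f(\bar\tau,z)\ge|z|/\sqrt{\bar\tau}-1/2$, and
$$\Phi\le\frac{k(k-1)}{12}\log\bar\tau+\frac k3\sum_i\log\bigl(1+|\zeta_i|/\sqrt{\bar\tau}\bigr).$$
So (\ref{WU}) gives $W(\tau,y)\le-\gamma\log\tau+C$ for all $y$.

Combine this with (\ref{half}) and Markov's inequality. Since the GUE density is positive on $\cW$, every ball in $\cW$ contains, for large $T$, a point where $w_T(1,\cdot)$ exceeds a constant depending only on the ball. By Lemma \ref{conc}, $w_T(1,\cdot)$ is then bounded below on compact sets. The same holds locally uniformly in $\theta$, because
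$$w_T(\theta,x)=w_{T\theta}(1,x/\sqrt\theta)-\gamma\log\theta .$$
Being concave in $x$ and locally bounded, the functions $w_T$ are locally Lipschitz in $x$, uniformly for large $T$.

\begin{lemma}\label{window}
Locally uniformly in $(\theta,x)\in(0,\infty)\times\cW$, the optimal windows at $(\tau,y)=(T\theta,\sqrt T\,x)$ satisfy
$$\sqrt T\,(1-a_i)\to\frac{h_i(x)}3-\frac{x_i}\theta,\qquad T\to\infty .$$
\end{lemma}
\begin{proof}
Let $d_i(u)=W(\tau,y-ue_i)-W(\tau,y)$. On $[0,2]$ this function has Lipschitz constant $O(T^{-1/2})$. Hence $a_i=1+d_i(1)+O(1/T)$, and the $i$th integral in (\ref{DP}) equals
$$\frac12+\int_0^1d_i(u)\dd u+\frac{d_i(1)^2}2+O(T^{-3/2}).$$
Integrate (\ref{DP}) against a smooth function $\phi$ with compact support in $\cW$, and move the linear differences onto $\phi$. The first-order terms cancel the motion of the frame $y=r-\tau/2$, leaving
\begin{equation}\label{weak}
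\frac{\mathrm d}{\mathrm d\theta}\int\phi\,w_T\dd x=\frac16\int w_T\nabla^2\phi\dd x+\frac12\int\phi\sum_iT\,d_i(1)^2\dd x+o(1).
\end{equation}
The right-hand side is locally bounded. With the Lipschitz bound in $x$, this makes the $w_T$ locally equicontinuous in $(\theta,x)$.

Let $w$ be a subsequential limit. By concavity $\sqrt T\,d_i(1)\to-\partial_iw$ almost everywhere, and boundedly. So (\ref{weak}) gives $\partial_\theta w=\frac16\nabla^2w+\frac12|\nabla w|^2$ in the sense of distributions. As $\nabla w$ is locally bounded, mollification shows that $Z=e^{3w}$ is a distributional solution of the heat equation. Hence it is smooth.

By (\ref{dom}), $Z/Z_0$ is bounded. It is space-time harmonic for (\ref{SDE}), with $\theta$ as the remaining time. Thus $(Z/Z_0)(\theta,x)$ is the mean of $(Z/Z_0)(\theta',\cdot)$ at the spectrum of the matrix
$$\frac{\theta'}\theta\,{\rm diag}(x)+\sqrt{\frac{\theta'(\theta-\theta')}{3\theta}}\,H(1),\qquad 0<\theta'<\theta .$$
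As $\theta'\to0$, the total variation distance between this Gaussian matrix and $\sqrt{\theta'/3}\,H(1)$ tends to zero. So $Z/Z_0$ is constant, and every subsequential limit has gradient $\frac13\nabla\log Z_0$. Difference quotients of concave functions with a smooth limit converge locally uniformly, which proves the lemma.
\end{proof}

\paragraph{8. Limit theorems}
Keep $k$ fixed. Let $y(s)$ be the centred state of the optimal strategy at elapsed time $s$, and $Y_T(u)=y(uT)/\sqrt T$.

Inside compact subsets of $[0,1)\times\cW$, Lemma \ref{window} shows that the drift of $Y_T$ converges uniformly to that of (\ref{SDE}) with $T'=1$. The covariance rate converges to $\frac13$ times the identity, and the jumps are $O(T^{-1/2})$. The limit process does not leave $\cW$. So the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, applied with stopping, gives convergence to the Dyson bridge from any starting point in $\cW$. Our process, however, starts at the origin, and we must show that it enters $\cW$ at once.

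Use the test function of Section 4, with $n_0$ so large (depending on $k$) that every index is always regular. This is possible since $|h_i|\le C/R$. Let $b_i$ be the zero of $1-u+\delta_i(u)$. By (\ref{slope}),
$$J_i-\int_0^{a_i}(1-u+\delta_i(u))\dd u\ge\tfrac7{16}(a_i-b_i)^2 .$$
Apply Dynkin's formula to $\widehat U$ along the optimal process. From (\ref{super}), (\ref{upper}) and (\ref{lower}),
\begin{equation}\label{defect}
\me\int_0^T\Bigl(\varepsilon Q+\sum_i(a_i-b_i)^2\Bigr)\dd s\le C\bigl(U(T,0)-W(T,0)\bigr)\le C .
\end{equation}
In particular $\me\int Q\dd s=O(T^{2/7})$. By (\ref{acc}) and (\ref{main}) we also have $\me\int\sum(1-a_i)^2\dd s=O(\log T)$.

The drift of $y_i$ is $(1-a_i)-(1-a_i)^2/2$. The expansion in the proof of Lemma \ref{expand} gives
$$1-b_i=\beta h_i/3-\beta\varphi_i+O(Q+\varepsilon^2),$$
with $h_i$ evaluated at $\zeta$. Write
$$y=I+K,\qquad I(s)=\frac13\int_0^s\beta h\dd s',$$
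and let a star denote the supremum of the norm over $[0,\alpha T]$, for small $\alpha>0$. The terms of $K$ are bounded as follows.
\begin{itemize}
\item The compensated jumps of size at most $2$, and the integral of $b_i-a_i$, have expected supremum at most $C\sqrt{\alpha T}$, by Doob's inequality and (\ref{defect}).
\item Larger jumps have expected total size $O(\log T)$, since $\int_2^au\dd u\le C(a-1)^2$ for $a\geq 2$.
\item The integrals of $Q$, $\varepsilon^2$ and $(1-a_i)^2$ have expectation $o(\sqrt T)$.
\item The integral of $|\varphi_i|\le|\zeta_i|/\bar\tau$ is at most $C\alpha y^*+o(\sqrt T)$.
\end{itemize}
Hence $\me K^*\le C\alpha\,\me y^*+C\sqrt{\alpha T}+o(\sqrt T)$.

Let $S=\int_0^{\alpha T}\beta\sum_{i<j}(\zeta_i-\zeta_j)^{-1}\dd s$. Since $\sum_i(k-i)h_i\ge\sum_{i<j}(\zeta_i-\zeta_j)^{-1}$, we have $S\le CI^*$. Since $y\cdot h\le k^2/2$,
$$|I(s)|^2=\frac23\int_0^s\beta\,(y-K)\cdot h\dd s'\le k^2s+CK^*S .$$
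It follows that $I^*\le C(\sqrt{\alpha T}+K^*)$. For small $\alpha$ and large $T$ we conclude that
\begin{equation}\label{entry}
\me y^*+\me S\le C\sqrt{\alpha T}.
\end{equation}

By (\ref{entry}) and $R=o(\sqrt T)$, there are deterministic times $u_T\le\alpha$ at which the laws of $Y_T(u_T)$ are tight in the {\it open} set $\cW$. Along a subsequence $(u_T,Y_T(u_T))$ converges in law to some $(u_\alpha,x_\alpha)$, with $\me|x_\alpha|\le C\sqrt\alpha$. From time $u_T$ on, $Y_T$ converges to the Dyson bridge started at $(u_\alpha,x_\alpha)$. Before that time its expected supremum is at most $C\sqrt\alpha$. By the matrix representation and Weyl's inequality for eigenvalues, the bridge from $(u_\alpha,x_\alpha)$ can be coupled with the bridge from $(0,0)$ so that their expected uniform distance is at most $C\sqrt\alpha$. Letting $\alpha\to0$ proves that $Y_T$ converges on $[0,1)$ to the Dyson bridge from $0$ to $0$.

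Finally consider the number of selections, now allowing $k$ to vary with $t$. By (\ref{main}), the two nonnegative terms subtracted in (\ref{acc}) have expectation $O(k^2\log T)$. The same bound holds in $L^1$ for the part of $M$ due to jumps with $u>2$. The rest of $M$ is a martingale with bounded jumps, whose predictable variation is
$$\int_0^T\sum_i\int_0^{a_i\wedge2}(1-u)^2\dd u\dd s=\frac{kT}3+O(k^2\log T)\quad\text{in }L^1 .$$
If $k^2\log T=o(\sqrt{kT})$, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $(L-kT)/\sqrt{kT/3}$ is asymptotically standard normal.

\paragraph{9. Summary}
We return to the original scales, with horizon $t$ and marks uniform on $[0,1]$. Let $L_k(t)$ be the number of marks kept by the optimal strategy. Let $X_1(s)\le\dots\le X_k(s)$ be the last marks of its $k$ best-fit subsequences at time $s$, with value $0$ for an empty one. Then $X_i(ut)-u=-2y_i(uT)/T$, and the preceding sections give the following.

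\begin{thm}
\begin{enumerate}
\item[\rm(a)] There is an absolute constant $C$ such that, for all $k\ge1$ and $t\ge k^2$,
$$\Bigl|\,v_k(t)-k\sqrt{2t}+\frac{k^2}{12}\log\frac t{k^2}\Bigr|\le Ck^2 .$$
\item[\rm(b)] Let $\Lambda_1(u)\le\dots\le\Lambda_k(u)$ be the eigenvalues of the standard $k\times k$ Hermitian Brownian bridge on $[0,1]$. For fixed $k$ and $t\to\infty$,
$$\Bigl(\frac{\sqrt3}2\,(2t)^{1/4}\bigl(X_i(ut)-u\bigr)\Bigr)_{1\le i\le k}\ \dod\ \bigl(\Lambda_i(u)\bigr)_{1\le i\le k}$$
as processes in $u$, in the Skorokhod topology on $[0,1)$. In particular, for fixed $u\in(0,1)$ the limit is $\sqrt{u(1-u)}$ times the GUE spectrum.
\item[\rm(c)] If $t\to\infty$ and $k^3\log^2t=o(\sqrt t)$, then
$$\sqrt3\,\frac{L_k(t)-k\sqrt{2t}}{\sqrt k\,(2t)^{1/4}}\ \dod\ {\cal N}(0,1).$$
\end{enumerate}
\end{thm}

For $k=1$, part (a) agrees with (\ref{known}), and parts (b) and (c) with \cite{GS2} and \cite{BD2}. Formula (\ref{energy}) accounts for the coefficient $k^2/12$. Separating the subsequences at the start costs $\frac{k(k-1)}{24}\log(t/k^2)$, and bringing them into the final corner costs $\frac{k(k+1)}{24}\log(t/k^2)$. With one subsequence only the second cost is present.

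\vskip0.2cm
\noindent
{\bf Remark} With $k=\kappa\sqrt t$ subsequences, the expected fraction of the sample that can be kept online is
$$\sqrt2\,\kappa-\frac{\kappa^2}6\log\frac1\kappa+O(\kappa^2),\qquad \kappa\le 1.$$
For the offline selector, the limit shape of \cite{LS,VK} gives $2\kappa$ less a term of order $\kappa^{5/3}$ as $\kappa\to0$. The two problems also carry their random matrices in different places. Offline, the GUE describes the lengths of the rows. Online, the total length is Gaussian and the GUE describes the positions of the subsequences. Letting $k\to\infty$ in the limit (b), the highest running maximum has Tracy--Widom fluctuations.

\vskip0.2cm
\noindent
{\bf Remark} We have not shown that the bounded remainder in (a) converges for fixed $k\ge2$, as it does in (\ref{known}). Nor have we shown that $v_k(t)/t$ has a limit when $k/\sqrt t\to\kappa\in(0,2)$. Such a limit would be the online analogue of the Logan--Shepp--Vershik--Kerov shape, and (a) determines how it would behave at the edge.

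\end{document}
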